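# Markov traces on affine braid groups without the quantum Casimir

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives an elementary proof of the Markov trace theorem of Orellana and Ram [OR, Theorems 5.4 and 5.11], the first of the main results announced in [OR]. Let $\mathfrak g$ be a complex semisimple Lie algebra and let $M=L(\mu)$ and $V=L(\nu)$ be finite dimensional irreducible $U_h\mathfrak g$-modules. The theorem says that the normalized quantum traces on the modules $M\otimes V^{\otimes k}$ form a Markov trace on the affine braid groups, and it gives the parameters and the weights of this trace. We prove all of this for every $\mathfrak g$, $\mu$ and $\nu$. The results of [OR] on Jantzen filtrations and Schur–Weyl duality are separate and are not reproved here.

The idea is to compute modulo the images of the lowering operators $Y_i$. There the $R$-matrix does nothing more than reverse words:
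$$\check R_{MV}(v_\mu^+\otimes Y_{i_1}\cdots Y_{i_p}v_\nu^+)\equiv(-1)^p\,q^{\frac12(\kappa(\lambda)-\kappa(\mu)-\kappa(\nu))}\;v_\nu^+\otimes Y_{i_p}\cdots Y_{i_1}v_\mu^+ .$$
Here $\lambda$ is the weight of the two sides and $\kappa(\beta)=\langle\beta,\beta+2\rho\rangle$. Reversing a word twice restores it, so the eigenvalues of $\check R_{VM}\check R_{MV}$ can be read off. These eigenvalues determine the parameters $Q_r$ of the trace.

The proof in [OR] takes four of the five Markov conditions from Leduc and Ram [LR], and takes the eigenvalues from Drinfeld's theory of the quantum Casimir element [Dr]. The shortest earlier proof known to us is the same argument carried out in a ribbon category (see [RT] and [Ka], and [DRV] for affine braids in this setting). Both versions depend on first showing that $U_h\mathfrak g$ has a ribbon structure. One constructs Drinfeld's element $u$, shows that it implements the square of the antipode, computes $\Delta(u)$ from the hexagon identities, and evaluates the central element $e^{-h\rho}u$ on each irreducible module. Strands are then closed by means of dual modules.

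The proof below needs none of these steps, and it does not use the hexagon identities. Its only inputs are

(a) the rule by which $Y_i$ acts on a tensor product,

(b) the basic structure of finite dimensional modules, which the statement of the theorem already presupposes, and

(c) the value of the module isomorphism $\check R_{MV}$ on vectors $v_\mu^+\otimes v$.

Several ingredients come from earlier work. The plan of closing the last strand after moving the pole next to it is that of [Or] and [OR], and partial traces of $R$-matrices were used for Markov traces by Turaev [Tu]. The statements of Corollary 4.3 and Lemma 5.4 are well known (see [Re], [Dr], [ZGB], [LR]). The device of moving $Y_i$ across the tensor sign appears, with an unspecified constant, in the proof of [OR, Proposition 4.3e]. The scalars $q^{\kappa(\beta)/2}$ and the input (c) are used in the study of the $R$-matrix in [KT2] and [Ti]. The closest relative of the reversal formula that we know is the description of the crystal commutor by Kashiwara's involution, due to Kamnitzer and Tingley [KT1]. Our contribution is the direct proof of the exact formula and the resulting removal of the ribbon structure from the theorem.

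The reversal formula also sees signs, which the quantum Casimir does not. In the last section we use it to recover the Hecke and Birman–Murakami–Wenzl (BMW) eigenvalues of $\check R_{VV}$.

## 2. Preliminaries on quantum groups

Let $\alpha_1,\ldots,\alpha_n$ be the simple roots of $\mathfrak g$, let $\rho$ be half the sum of the positive roots, and let $P^+$ be the set of dominant integral weights. The usual invariant inner product satisfies
$$\langle\alpha_i,2\rho\rangle=\langle\alpha_i,\alpha_i\rangle. \tag{2.1}$$
Put $\kappa(\beta)=\langle\beta,\beta+2\rho\rangle$. Then (2.1) says that $\kappa(-\alpha_i)=0$, and so
$$\kappa(\beta+\gamma)=\kappa(\beta)+\kappa(\gamma)+2\langle\beta,\gamma\rangle
\qquad\text{and}\qquad
\kappa(\beta-\alpha_i)=\kappa(\beta)-2\langle\alpha_i,\beta\rangle. \tag{2.2}$$

Write $U=U_h\mathfrak g$ and $q^x=e^{hx/2}$. The parameter $h$ may be a complex number outside $\pi\sqrt{-1}\,\mathbb Q$, with ground field $\mathbb C$. It may also be an indeterminate, with scalars extended to $\mathbb C((h))$. The arguments are the same in both cases. All modules are finite dimensional and are direct sums of weight spaces, and module homomorphisms preserve weights.

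### *Tensor products*

Weights add in tensor products. Let $K_i$ act on vectors of weight $\beta$ by $q^{\langle\alpha_i,\beta\rangle}$. The generator $Y_i$ lowers weights by $\alpha_i$ and acts on a tensor product by
$$\Delta(Y_i)=Y_i\otimes1+K_i^{-1}\otimes Y_i. \tag{2.3}$$
This is the choice of generators in [CP]. It is obtained from the one in [Dr] and [LR] by multiplying their $Y_i$ by $K_i^{-1/2}$, which changes neither the Hopf algebra nor its $R$-matrix.

### *The modules $L(\mu)$*

The following facts are in [CP, §10.1] and [Jz, Chapter 5]. For $\mu\in P^+$, the irreducible module $L(\mu)$ is spanned by the vectors $Y_{i_1}\cdots Y_{i_p}v_\mu^+$, $p\ge0$, where $v^+_\mu$ is a highest weight vector of weight $\mu$. Its character is given by Weyl's formula. Tensor products of these modules are completely reducible, and we write
$$L(\mu)\otimes L(\nu)\cong\bigoplus_{\lambda\in P^+}L(\lambda)^{\oplus c_{\mu\nu}^\lambda}. \tag{2.4}$$

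### *The matrices $\check R_{MN}$*

For irreducible modules $M=L(\mu)$ and $N$, the universal $R$-matrix followed by the flip is a $U$-module isomorphism $\check R_{MN}\colon M\otimes N\to N\otimes M$, and
$$\check R_{MN}(v_\mu^+\otimes x)=q^{\langle\mu,\mathrm{wt}(x)\rangle}\,x\otimes v_\mu^+\qquad\text{for every weight vector }x\in N. \tag{2.5}$$
Indeed, every term of the $R$-matrix other than its Cartan part raises the weight of the first tensor factor [CP, Theorem 8.3.9].

Nothing else about the $R$-matrix will be used. Even the braid relation
$$(\check R_{NN'}\otimes1)(1\otimes\check R_{MN'})(\check R_{MN}\otimes1)=(1\otimes\check R_{MN})(\check R_{MN'}\otimes1)(1\otimes\check R_{NN'}) \tag{2.6}$$
follows from (2.5). Both sides are homomorphisms sending $v_\mu^+\otimes x\otimes x'$ to $q^{\langle\mu,\mathrm{wt}(x)+\mathrm{wt}(x')\rangle}\check R_{NN'}(x\otimes x')\otimes v_\mu^+$. By (2.3) and induction on the length of the word applied to $v_\mu^+$, these vectors generate $M\otimes N\otimes N'$.

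From now on fix $\mu,\nu\in P^+$ and put $M=L(\mu)$ and $V=L(\nu)$.

## 3. Affine braid group representations and the elements $\tilde X^{\varepsilon_{k+1}}$

The *affine braid group* $\tilde{\mathcal B}_k$ has generators $X^{\varepsilon_1},T_1,\ldots,T_{k-1}$ and relations
$$\begin{aligned}
T_iT_j&=T_jT_i\quad(|i-j|>1), &\qquad T_iT_{i+1}T_i&=T_{i+1}T_iT_{i+1},\\
X^{\varepsilon_1}T_i&=T_iX^{\varepsilon_1}\quad(i\ge2), &\qquad X^{\varepsilon_1}T_1X^{\varepsilon_1}T_1&=T_1X^{\varepsilon_1}T_1X^{\varepsilon_1}.
\end{aligned} \tag{3.1}$$

Number the tensor factors of $(M\oplus V)^{\otimes(k+1)}$ from $0$ to $k$. Let $\sigma_j$ be the operator which, on each summand, applies the appropriate $\check R$ to factors $j$ and $j+1$. By (2.6), the $\sigma_j$ satisfy the ordinary braid relations. In particular,
$$\sigma_0(\sigma_1\sigma_0^2\sigma_1)=\sigma_1\sigma_0\sigma_1\sigma_0\sigma_1=(\sigma_1\sigma_0^2\sigma_1)\sigma_0,$$
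so $\sigma_0^2,\sigma_1,\ldots,\sigma_{k-1}$ satisfy (3.1). They preserve the summand $M\otimes V^{\otimes k}$, and this gives the representation of [OR],
$$\Phi_k\colon\tilde{\mathcal B}_k\to\mathrm{End}_U(M\otimes V^{\otimes k}),\qquad X^{\varepsilon_1}\mapsto\sigma_0^2,\quad T_i\mapsto\sigma_i. \tag{3.2}$$

In $\tilde{\mathcal B}_{k+1}$ define
$$\tilde X^{\varepsilon_{k+1}}=T_k\cdots T_1X^{\varepsilon_1}T_1^{-1}\cdots T_k^{-1}. \tag{3.3}$$
(The factors $T_1^{\pm1}$ are missing from the printed formula in [OR, §5]. The picture and the proof there show that they are intended.)

**Lemma 3.4.** *Let $S=\sigma_{k-1}\cdots\sigma_0\colon M\otimes V^{\otimes k}\to V^{\otimes k}\otimes M$. Then*
$$\Phi_{k+1}(\tilde X^{\varepsilon_{k+1}})=(S\otimes1_V)^{-1}\,(1_{V^{\otimes k}}\otimes\check R_{VM}\check R_{MV})\,(S\otimes1_V).$$

*Proof.* Put $S_0=1$ and $S_j=\sigma_{j-1}\cdots\sigma_0$. The operator $\sigma_{j+1}$ commutes with $S_j$, and $\sigma_{j+1}\sigma_j\sigma_{j+1}^{-1}=\sigma_j^{-1}\sigma_{j+1}\sigma_j$. Hence
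$$\sigma_{j+1}\,(S_j^{-1}\sigma_j^2S_j)\,\sigma_{j+1}^{-1}=S_{j+1}^{-1}\sigma_{j+1}^2S_{j+1}.$$
Apply this for $j=0,\ldots,k-1$. ∎

## 4. The map $\check R_{MV}$ on coinvariants

For a module $N$ put $\mathfrak n^-N=\sum_iY_iN$, and write $x\equiv x'$ if $x-x'\in\mathfrak n^-N$. The space of *coinvariants* $N/\mathfrak n^-N$ is graded by weight, and module homomorphisms respect $\equiv$.

Let $x\otimes y$ be a pure tensor in a tensor product of two modules, with $x$ of weight $\beta$. Since $Y_i(x\otimes y)\equiv0$, formulas (2.3) and (2.2) give
$$Y_ix\otimes y\equiv-q^{-\langle\alpha_i,\beta\rangle}\,x\otimes Y_iy=-q^{\frac12(\kappa(\beta-\alpha_i)-\kappa(\beta))}\,x\otimes Y_iy .$$
When the letters of a word are moved across one at a time, the exponents telescope. Thus, with $\gamma=\beta-\alpha_{i_1}-\cdots-\alpha_{i_p}$,
$$Y_{i_1}\cdots Y_{i_p}x\otimes y\equiv(-1)^p\,q^{\frac12(\kappa(\gamma)-\kappa(\beta))}\;x\otimes Y_{i_p}\cdots Y_{i_1}y. \tag{4.1}$$

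**Proposition 4.2.** *The $\lambda$ weight space of the coinvariants of $M\otimes V$ is spanned by the classes of the vectors $v_\mu^+\otimes Y_{i_1}\cdots Y_{i_p}v_\nu^+$ with $\alpha_{i_1}+\cdots+\alpha_{i_p}=\mu+\nu-\lambda$. For these vectors,*
$$\check R_{MV}(v_\mu^+\otimes Y_{i_1}\cdots Y_{i_p}v_\nu^+)\equiv(-1)^p\,q^{\frac12(\kappa(\lambda)-\kappa(\mu)-\kappa(\nu))}\;v_\nu^+\otimes Y_{i_p}\cdots Y_{i_1}v_\mu^+ .$$

*Proof.* Both $M$ and $V$ are spanned by words applied to their highest weight vectors, and (4.1) moves any word from the first factor to the second. This proves the first assertion.

The vector $Y_{i_1}\cdots Y_{i_p}v_\nu^+$ has weight $\lambda-\mu$. By (2.5) and then (4.1),
$$\begin{aligned}
\check R_{MV}(v_\mu^+\otimes Y_{i_1}\cdots Y_{i_p}v_\nu^+)&=q^{\langle\mu,\lambda-\mu\rangle}\;Y_{i_1}\cdots Y_{i_p}v_\nu^+\otimes v_\mu^+\\
&\equiv(-1)^p\,q^{\langle\mu,\lambda-\mu\rangle+\frac12(\kappa(\lambda-\mu)-\kappa(\nu))}\;v_\nu^+\otimes Y_{i_p}\cdots Y_{i_1}v_\mu^+ .
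\end{aligned}$$
By (2.2), $2\langle\mu,\lambda-\mu\rangle+\kappa(\lambda-\mu)=\kappa(\lambda)-\kappa(\mu)$. ∎

**Corollary 4.3.** *The operator $\check R_{VM}\check R_{MV}$ is the scalar $q^{\kappa(\lambda)-\kappa(\mu)-\kappa(\nu)}$ on the $L(\lambda)$-isotypic component of $M\otimes V$.*

*Proof.* Apply Proposition 4.2 to $\check R_{MV}$ and then to $\check R_{VM}$. This shows that their composite is the stated scalar on the $\lambda$ weight space of the coinvariants.

Let $H$ be the $\lambda$ weight space of the isotypic component. It is stable under $\check R_{VM}\check R_{MV}$. It embeds in the coinvariants, because the component is a direct summand and $\mathfrak n^-L(\lambda)$ has only weights lower than $\lambda$. So the operator is the stated scalar on $H$, and $H$ generates the component. ∎

## 5. Markov traces

Following [OR], a *Markov trace* with parameters $z,Q_1,Q_2,\ldots$ is a sequence of scalar valued functions $\mathrm{mt}_k$ on the groups $\tilde{\mathcal B}_k$, $k\ge1$, such that for all $b,b'\in\tilde{\mathcal B}_k$,

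1. $\mathrm{mt}_1(1)=1$,
2. $\mathrm{mt}_{k+1}(b)=\mathrm{mt}_k(b)$,
3. $\mathrm{mt}_k(bb')=\mathrm{mt}_k(b'b)$,
4. $\mathrm{mt}_{k+1}(bT_k)=z\,\mathrm{mt}_k(b)$,
5. $\mathrm{mt}_{k+1}(b(\tilde X^{\varepsilon_{k+1}})^r)=Q_r\,\mathrm{mt}_k(b)$.

Let $D=e^{h\rho}$. It acts on vectors of weight $\beta$ by $q^{\langle\beta,2\rho\rangle}$, and hence on a tensor product by $D\otimes D$. For a module $N$ and a linear map $f\colon N\to N$ put
$$\mathrm{tr}_q(f)=\mathrm{Tr}(Df),\qquad\dim_q(N)=\mathrm{tr}_q(1_N),\qquad\tau(f)=\frac{\mathrm{tr}_q(f)}{\dim_q(N)}. \tag{5.1}$$
We use $\tau$ only when $N$ is a tensor product of irreducible modules. The denominator is then nonzero, since $\dim_q$ is multiplicative and Weyl's formula gives
$$\dim_q(L(\lambda))=\prod_{\alpha>0}\frac{[\langle\lambda+\rho,\alpha\rangle]}{[\langle\rho,\alpha\rangle]},\qquad\text{where}\quad[d]=\frac{q^d-q^{-d}}{q-q^{-1}}.$$
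A module isomorphism $S\colon N\to N'$ commutes with $D$, so
$$\tau(SfS^{-1})=\tau(f). \tag{5.2}$$

For a linear operator $f$ on $N\otimes V$, define the *partial trace* $P(f)=(\mathrm{id}\otimes\mathrm{Tr})((1\otimes D)f)$, an operator on $N$. For operators $a,a'$ on $N$,
$$\begin{gathered}
\mathrm{tr}_q(P(f))=\mathrm{tr}_q(f),\qquad P((a\otimes1)f(a'\otimes1))=aP(f)a',\\
P((1\otimes Y_i)f)=q^{-\langle\alpha_i,2\rho\rangle}P(f(1\otimes Y_i)).
\end{gathered} \tag{5.3}$$
It suffices to check these for $f=f_1\otimes f_2$, where $P(f)=\mathrm{Tr}(Df_2)f_1$. The first two are then immediate. The third follows from $DY_i=q^{-\langle\alpha_i,2\rho\rangle}Y_iD$ and the cyclicity of the trace.

**Lemma 5.4.** *Let $N$ be irreducible and let $g\in\mathrm{End}_U(N\otimes V)$. Then $P(g)$ is the scalar $\dim_q(V)\tau(g)$. If $W$ is a tensor product of irreducible modules and $f$ is a linear operator on $W\otimes N$, then*
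$$\tau\big((f\otimes1_V)(1_W\otimes g)\big)=\tau(f)\,\tau(g).$$

*Proof.* Put $A=P(g(1\otimes Y_i))$ and apply $P$ to the identity $g\,\Delta(Y_i)=\Delta(Y_i)\,g$. By (2.3) and (5.3),
$$P(g)Y_i+AK_i^{-1}=Y_iP(g)+q^{-\langle\alpha_i,2\rho\rangle}K_i^{-1}A.$$
Since $g$ preserves weights, $P(g)$ preserves weights and $A$ lowers them by $\alpha_i$. Hence $K_i^{-1}A=q^{\langle\alpha_i,\alpha_i\rangle}AK_i^{-1}$, and by (2.1) the terms containing $A$ cancel. So $P(g)$ commutes with every $Y_i$. It also preserves the highest weight line of $N$, and is therefore a scalar $\xi$.

By the first two rules in (5.3),
$$\mathrm{tr}_q(g)=\xi\dim_q(N)\qquad\text{and}\qquad\mathrm{tr}_q\big((f\otimes1_V)(1_W\otimes g)\big)=\xi\,\mathrm{tr}_q(f).$$
Dividing by the quantum dimensions gives both assertions. ∎

**Theorem 5.5** ([OR, Theorem 5.4]). *Let $\mu,\nu\in P^+$, $M=L(\mu)$ and $V=L(\nu)$. The functions*
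$$\mathrm{mt}_k(b)=\frac{\mathrm{tr}_q(\Phi_k(b))}{\dim_q(M)\dim_q(V)^k},\qquad b\in\tilde{\mathcal B}_k,$$
*satisfy (1)–(5), with*
$$z=\frac{q^{\kappa(\nu)}}{\dim_q(V)}\qquad\text{and}\qquad Q_r=\sum_\lambda q^{r(\kappa(\lambda)-\kappa(\mu)-\kappa(\nu))}\,\frac{c_{\mu\nu}^\lambda\dim_q(L(\lambda))}{\dim_q(M)\dim_q(V)}\quad(r\in\mathbb Z).$$

*Proof.* We have $\mathrm{mt}_k=\tau\circ\Phi_k$. Condition (1) is clear, and (3) follows from (5.2). The other three conditions are instances of Lemma 5.4.

Take $N=V$, $W=M\otimes V^{\otimes(k-1)}$ and $f=\Phi_k(b)$. The choice $g=1$ gives (2). The choice $g=\check R_{VV}$ gives (4) with $z=\tau(\check R_{VV})$. To compute this number, let $\{e_j\}$ be a basis of weight vectors of $V$ containing $v_\nu^+$, with dual basis $\{e^j\}$. By (2.5),
$$P(\check R_{VV})v_\nu^+=\sum_j(1\otimes e^jD)\,\check R_{VV}(v_\nu^+\otimes e_j)=\sum_jq^{\langle\nu,\mathrm{wt}(e_j)\rangle}\,e^j(Dv_\nu^+)\,e_j=q^{\kappa(\nu)}v_\nu^+,$$
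since only $e_j=v_\nu^+$ contributes. Thus $\dim_q(V)\,z=q^{\kappa(\nu)}$.

Now take $N=M$, $W=V^{\otimes k}$, $g=(\check R_{VM}\check R_{MV})^r$ and $f=S\Phi_k(b)S^{-1}$, with $S$ as in Lemma 3.4. That lemma gives
$$(S\otimes1_V)\;\Phi_{k+1}\big(b(\tilde X^{\varepsilon_{k+1}})^r\big)\;(S\otimes1_V)^{-1}=(f\otimes1_V)(1_W\otimes g).$$
By (5.2) and Lemma 5.4, condition (5) holds with $Q_r=\tau(g)$. Evaluating $\tau(g)$ on the decomposition (2.4) by Corollary 4.3 gives the stated formula. ∎

**Remark 5.6.** Condition (5) also holds, with the same $Q_r$, if (3.3) is replaced by $T_k^{-1}\cdots T_1^{-1}X^{\varepsilon_1}T_1\cdots T_k$. In Lemma 3.4 one uses $S=\sigma_{k-1}^{-1}\cdots\sigma_0^{-1}$ and the relation $\sigma_{j+1}^{-1}\sigma_j\sigma_{j+1}=\sigma_j\sigma_{j+1}\sigma_j^{-1}$.

The *weights* of the Markov trace are the coefficients of $\tau$ in terms of the irreducible characters of $\tilde{\mathcal Z}_k=\mathrm{End}_U(M\otimes V^{\otimes k})$. They are found by the usual double centralizer argument, as in [OR]. Let $\mathcal L^{\lambda/\mu}$ be the space of highest weight vectors of weight $\lambda$ in $M\otimes V^{\otimes k}$, and let $\chi^{\lambda/\mu}$ be the character of $\tilde{\mathcal Z}_k$ on it.

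**Theorem 5.7** ([OR, Theorem 5.11]). *The nonzero $\chi^{\lambda/\mu}$ are the irreducible characters of $\tilde{\mathcal Z}_k$, and on this algebra*
$$\tau=\sum_\lambda\frac{\dim_q(L(\lambda))}{\dim_q(M)\dim_q(V)^k}\;\chi^{\lambda/\mu}.$$

*Proof.* Complete reducibility gives $M\otimes V^{\otimes k}\cong\bigoplus_\lambda L(\lambda)\otimes\mathcal L^{\lambda/\mu}$, with $U$ acting on the first factors. The $L(\lambda)$ are pairwise nonisomorphic and have only scalar endomorphisms, so $\tilde{\mathcal Z}_k\cong\bigoplus_\lambda\mathrm{End}(\mathcal L^{\lambda/\mu})$, acting on the second factors. Hence $\mathrm{Tr}(Da)=\sum_\lambda\dim_q(L(\lambda))\,\chi^{\lambda/\mu}(a)$ for $a\in\tilde{\mathcal Z}_k$. ∎

## 6. Examples

### *The case $\mathfrak g=\mathfrak{sl}_2$*

Let $\langle\alpha_1,\alpha_1\rangle=2$, $\nu=\omega_1$ and $\mu=m\omega_1$ with $m\ge1$. Then $\kappa(m\omega_1)=m(m+2)/2$, and the summands of $M\otimes V$ have highest weights $(m\pm1)\omega_1$. Theorem 5.5 gives
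$$z=\frac{q^{3/2}}{[2]}\qquad\text{and}\qquad Q_r=\frac{q^{rm}[m+2]+q^{-r(m+2)}[m]}{[2][m+1]}.$$

### *Hecke and BMW eigenvalues*

Let $\mathfrak g$ be of type $A_n$, $B_n$ ($n\ge2$), $C_n$ ($n\ge2$) or $D_n$ ($n\ge4$), with the standard orthonormal vectors $\varepsilon_i$, and let $M=V=L(\omega_1)$. Then $V\otimes V$ is multiplicity free. Its summands have highest weights $2\omega_1$, $2\omega_1-\alpha_1$ and, outside type $A$, also $0$.

For the first two weights, the words in Proposition 4.2 are the empty word and $Y_1$. For $\lambda=0$ the word must lead from $\varepsilon_1$ to $-\varepsilon_1$ through weights of $V$, so it is
$$\begin{array}{ll}
Y_1\cdots Y_{n-1}Y_nY_nY_{n-1}\cdots Y_1&\text{in type }B_n,\\
Y_1\cdots Y_{n-1}Y_nY_{n-1}\cdots Y_1&\text{in type }C_n,\\
Y_1\cdots Y_{n-2}Y_{n-1}Y_nY_{n-2}\cdots Y_1&\text{in type }D_n,
\end{array}$$
where $Y_{n-1}$ and $Y_n$ commute in type $D_n$. Each of these products equals its reverse. Therefore $\check R_{VV}$ acts on the summand $L(\lambda)$ by $(-1)^pq^{\frac12\kappa(\lambda)-\kappa(\omega_1)}$, where $p$ is the length of the word.

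In type $A_n$, this says that $q^{1/(n+1)}\check R_{VV}$ has eigenvalues $q$ and $-q^{-1}$, which is the Hecke relation. In the other types it gives
$$(\check R_{VV}-q)(\check R_{VV}+q^{-1})(\check R_{VV}-\zeta^{-1})=0,\qquad
\zeta=\begin{cases}q^{2n}&\text{in type }B_n,\\-q^{2n+1}&\text{in type }C_n,\\q^{2n-1}&\text{in type }D_n.\end{cases}$$
This is the cubic BMW relation, with the parameters of [OR, Theorem 6.17c]. The minus sign in type $C_n$ occurs because the word has odd length.

## 7. References

[CP] V. Chari and A. Pressley, *A guide to quantum groups*, Cambridge University Press, Cambridge, 1994.

[DRV] Z. Daugherty, A. Ram and R. Virk, *Affine and degenerate affine BMW algebras: actions on tensor space*, arXiv:1205.1852.

[Dr] V. Drinfeld, *Almost cocommutative Hopf algebras*, Leningrad Math. J. **1** (1990), 321–342.

[Jz] J. C. Jantzen, *Lectures on quantum groups*, Graduate Studies in Mathematics **6**, American Mathematical Society, Providence, 1996.

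[KT1] J. Kamnitzer and P. Tingley, *A definition of the crystal commutor using Kashiwara's involution*, arXiv:math/0610952.

[KT2] J. Kamnitzer and P. Tingley, *The crystal commutor and Drinfeld's unitarized R-matrix*, arXiv:0707.2248.

[Ka] C. Kassel, *Quantum groups*, Graduate Texts in Mathematics **155**, Springer, New York, 1995.

[LR] R. Leduc and A. Ram, *A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras: the Brauer, Birman–Wenzl, and type A Iwahori–Hecke algebras*, Adv. Math. **125** (1997), 1–94.

[Or] R. Orellana, *Weights of Markov traces on Hecke algebras*, J. Reine Angew. Math. **508** (1999), 157–178.

[OR] R. Orellana and A. Ram, *Affine braids, Markov traces and the category $\mathcal O$*, arXiv:math/0401317.

[Re] N. Reshetikhin, *Quantized universal enveloping algebras, the Yang–Baxter equation and invariants of links I*, LOMI preprint E-4-87.

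[RT] N. Reshetikhin and V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. **127** (1990), 1–26.

[Ti] P. Tingley, *A formula for the R-matrix using a system of weight preserving endomorphisms*, arXiv:0711.4853.

[Tu] V. Turaev, *The Yang–Baxter equation and invariants of links*, Invent. Math. **92** (1988), 527–553.

[ZGB] R. B. Zhang, M. D. Gould and A. J. Bracken, *Quantum group invariants and link polynomials*, Comm. Math. Phys. **137** (1991), 13–27.
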